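\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}

\title[Polynomial solutions of the generalized WDVV equations]{Polynomial solutions of the generalized WDVV equations and a question of Totaro}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study homogeneous polynomials whose Hessian metric is flat, that is, homogeneous polynomial solutions of the generalized WDVV equations. Totaro asked whether in three variables the only solutions are the forms $P(x_1,x_2)+x_3^d$, their limits, and the Maschke sextic. We answer this question in the negative by restricting a solution in four variables to a mirror.

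We then classify all the solutions which define a smooth projective hypersurface, in any degree $d\ge 3$ and any number of variables. They are direct sums of forms in at most two variables and of three exceptional forms, which have degrees $6$, $12$ and $12$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F(x_1,\dots,x_n)$ be a form of degree $d\ge 3$ whose Hessian matrix $G=(\p_k\p_lF)$ is generically non-degenerate. We are concerned with the equations
\begin{equation}\label{wdvv}
F_iG^{-1}F_j=F_jG^{-1}F_i,\qquad i,j=1,\dots,n,
\end{equation}
where $F_i=\p_iG$. Since $(d-2)G=\sum x_iF_i$, these are the generalized WDVV equations of Marshakov, Mironov and Morozov \cite{MMM}. They state that the operators $G^{-1}F_i$ commute. These operators then define a family of Frobenius algebras whose identity field is proportional to the Euler field.

Equations \eqref{wdvv} also express the flatness of the Hessian metric $G$. In this form they were investigated by Totaro \cite{Totaro}, following Wilson's work on the curvature of K\"ahler moduli \cite{Wilson}. For $n\ge3$ they hold exactly when the normalized Hessian metric on the hypersurface $F=1$ has constant curvature $-d^2/4$. For $n=3$ they are equivalent to the vanishing of the classical Clebsch covariant of $F$.

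In one or two variables the equations are satisfied automatically. A \emph{direct sum} of forms, that is, a sum of forms in disjoint sets of linear coordinates, is a solution if and only if each summand is. Further solutions were found by Dubrovin \cite{Dubrovin}, who showed that the invariant of the lowest degree of a Shephard group has a flat Hessian metric. Apart from direct sums, this gives two examples with $n\ge3$. They are the Maschke sextic
\begin{equation*}
M_6=\sum_{i=1}^3x_i^6-10\sum_{i<j}x_i^3x_j^3,
\end{equation*}
and the invariant $W_{12}$ of degree $12$ of the reflection group $G_{32}$ in $\C^4$.

Totaro asked whether every ternary solution is, up to a linear change of variables, the Maschke sextic or a limit of the forms $P(x_1,x_2)+x_3^d$. He proved that this is so for $d\le4$ and obtained a partial result in arbitrary degree \cite{Totaro}. We do not know of any later progress on this question.

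We show in Section \ref{sec.example} that the answer is negative: the form
\begin{equation}\label{T12}
T_{12}=\sum_{i=1}^3x_i^{12}+22\sum_{i<j}x_i^6x_j^6+220\,x_1^3x_2^3x_3^3\,(x_1^3+x_2^3+x_3^3)
\end{equation}
is a further solution. Our main result is that the list is now complete in the smooth case. Namely, every non-singular solution of \eqref{wdvv} is a direct sum of forms in at most two variables and of copies of $M_6$, $T_{12}$, $W_{12}$ (Theorem \ref{main}). Here \emph{non-singular} means that $dF$ vanishes only at the origin. We do not classify singular solutions.

Our method comes from the work of Alkadhem and Feigin on commutativity equations \cite{AF}, which builds on \cite{Veselov,FV}. There the residues of the equations along hyperplanes are turned into conditions on a configuration of vectors, and the algebra together with its identity field is restricted to an intersection of mirrors. No hyperplanes are visible in \eqref{wdvv}. However, we prove in Section \ref{sec.mirrors} that the Hessian determinant of a non-singular solution is a product of linear forms, and that the multiplication has the same shape as for a $\vee$-system, except that it need not be symmetric for any constant metric. Structures of this kind are known as Dunkl connections in the Hermitian setting \cite{CHL}; see also \cite{AF2}. The restriction procedure is developed in Section \ref{sec.restr}. It produces $T_{12}$ from $W_{12}$, and it reduces the classification to the case $n=3$.

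In Sections \ref{sec.binary} and \ref{sec.lines} we obtain constraints on the arrangement of lines of a ternary solution. One of them is the equality in Melchior's inequality. For real arrangements this equality means simpliciality, which was proved for Euclidean $\vee$-systems in \cite{BPV}. Another comes from the Hirzebruch quadratic form, for which we follow the ideas of Panov and de Borbon \cite{Panov,BP}. The classification is completed in Section \ref{sec.class}.

\section{Commutativity equations and systems of mirrors}\label{sec.mirrors}

Let $V=\C^n$, let $F$ be a form on $V$ of degree $d\geq 3$ with $\det G\not\equiv0$, and put $\kappa=d-2$. Consider the matrix-valued $1$-form $\Phi=G^{-1}dG$ and the commutative multiplication $u*v=\Phi(u)v$. We have
\begin{equation}\label{basic}
G(u*v,w)=\p_u\p_v\p_wF,\qquad \Phi(E)=\kappa\,\mathrm{Id},\qquad d\Phi=-\Phi\wedge\Phi,
\end{equation}
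where $E$ is the Euler field. Thus $F$ is a solution of \eqref{wdvv} if and only if $*$ is associative, and also if and only if $\Phi$ is closed. For another form $\varphi$ we denote the corresponding objects by $G^\varphi$ and $\Phi^\varphi$.

\begin{definition}
A system of mirrors for $F$ is a finite set $\A$ of hyperplanes $H=\ker\alpha_H$, with vectors $v_H$ (vertices) and positive integers $a_H$ (weights), such that $\alpha_H(v_H)=1$, the polynomial $\p_{v_H}F$ is divisible by $\alpha_H^{a_H+1}$, and $\sum_{H\in\A}a_H=n\kappa$.
\end{definition}

Suppose that $F$ has a system of mirrors, and put $\rho_H=a_H\,v_H\otimes\alpha_H\in\End V$. Fix $H\in\A$ and let $a=a_H$. Choose linear coordinates $(y,z)$ with $z=\alpha_H$ and $\p_z=\p_{v_H}$. Then
\begin{equation}\label{exp}
F=\varphi(y)+z^{a+2}\psi(y)+\sum_{j>a+2}z^j\psi_j(y).
\end{equation}
Hence $G=\mathrm{diag}(1,\dots,1,z^a)\,G_1$, where the polynomial matrix $G_1$ satisfies
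\begin{equation}\label{G1}
G_1|_{z=0}=G^\varphi\oplus(a+2)(a+1)\psi .
\end{equation}
Since $\det G$ has degree $n\kappa$, it is proportional to $\prod\alpha_H^{a_H}$, and $\psi\det G^\varphi\not\equiv0$. In particular, the operators $\rho_H$ are determined by $F$.

\begin{lemma}\label{dunkl}
If $F$ has a system of mirrors then
\begin{equation}\label{Phi}
\Phi=\sum_{H\in\A}\rho_H\,d\log\alpha_H,
\end{equation}
and $F$ is a solution. With respect to the decomposition $V=H\oplus\C v_H$ we have
\begin{equation}\label{res}
\sum_{K\ne H}\rho_K\,d\log(\alpha_K|_H)=\Phi^\varphi\oplus d\log\psi .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi=G_1^{-1}\rho_HG_1\,dz/z+G_1^{-1}dG_1$. By \eqref{G1} the form $\Phi-\rho_H\,dz/z$ is regular at a generic point of $H$, and its pull-back to $H$ is the right-hand side of \eqref{res}. So the difference of the two sides of \eqref{Phi} has polynomial coefficients. They are homogeneous of degree $-1$, hence zero. Finally, the form \eqref{Phi} is closed.
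\end{proof}

Note that $\sum\rho_H=\kappa\,\mathrm{Id}$ by \eqref{basic}. A set of mirrors is \emph{irreducible} if the covectors $\alpha_H$ cannot be divided into two non-empty subsets with linearly independent spans. A \emph{flat} is an intersection $X$ of mirrors, and it is irreducible if the set of mirrors containing it is. A flat of codimension two is \emph{double} if it lies in exactly two mirrors, and \emph{multiple} otherwise. We put
$$
\rho_X=\sum_{H\supseteq X}\rho_H,\qquad V_X=\langle v_H\colon H\supseteq X\rangle,\qquad \kappa_X=\frac1{\codim X}\sum_{H\supseteq X}a_H .
$$

\begin{lemma}\label{flats}
If the flat $H\cap K$ is double then $v_K\in H$ and $v_H\in K$. For any flat $X$ we have $V=X\oplus V_X$. If $X$ is irreducible then $\rho_X$ acts on $V_X$ as the scalar $\kappa_X$.
\end{lemma}

\begin{proof}
By taking residues in \eqref{res} we see that $\rho_X$ preserves $H$ and $\C v_H$ for every flat $X\subset H$ of codimension two. By summation this holds for all flats $X\subseteq H$. For a double flat it says that $\rho_K$ preserves $H$, so $v_K\in H$.

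In general the covectors $\alpha_H$ with $H\supseteq X$ are eigenvectors of $\rho_X$ in $(V/X)^*$. The eigenvalue is constant on each irreducible component of this set. Mirrors from different components meet in double flats. So by taking the trace we find that the eigenvalue is the total weight of the component divided by its rank. Thus $\rho_X$ is invertible on $V/X$, and $V=X\oplus\mathrm{Im}\,\rho_X$. The eigenvectors $v_H\notin X$ belong to $\mathrm{Im}\,\rho_X$, hence $\mathrm{Im}\,\rho_X=V_X$.
\end{proof}

The next lemma is the analogue of passing to a subsystem of a $\vee$-system.

\begin{lemma}\label{local}
A form $F$ with a system of mirrors is non-singular. Let $X$ be an irreducible flat and let $x\in X$ lie only on the mirrors containing $X$. Then $\kappa_X$ is an integer, and
$$
F(x+y)=F(x)+g_X(y)+\text{higher order terms},\qquad y\in V_X,
$$
where $g_X$ is a form of degree $\kappa_X+2$ with non-zero Hessian. The hyperplanes $H\cap V_X$, $H\supseteq X$, with vertices $v_H$ and weights $a_H$ form a system of mirrors for $g_X$.
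\end{lemma}

\begin{proof}
Let $x$ be any point and let $X$ be the intersection of the mirrors through $x$. Then $V_X\subseteq\ker G(x)$. Take $y\in V_X$ outside these mirrors and put $G(s)=G(x+sy)$. By \eqref{Phi} we have $sG'(s)=G(s)(\rho_X+O(s))$. Let $0\ne u\in\ker G(x)$, and write $u^TG(s)=s^ir+O(s^{i+1})$ with $r\neq0$ and $i>0$. Then $r\rho_X=ir$, so the covector $r$ vanishes on $X$.

Choose a basis of $\ker G(x)$ adapted to the filtration by the order $i$. The corresponding covectors $r$ are linearly independent. Hence $\dim\ker G(x)\le\codim X$, and $\ker G(x)=V_X$. For $x\ne0$ we get $G(x)x\ne0$, so $dF(x)\ne0$.

If $X$ is irreducible then $i=\kappa_X$ for all $u$. So on $V_X\times V_X$ the matrix $s^{-\kappa_X}G(s)$ has a non-degenerate limit. Also $dF(x)$ is proportional to $G(x)x$, so it vanishes on $V_X$. This gives the expansion. The divisibility conditions pass from $F$ to $g_X$, and the weights add up to $\kappa_X\dim V_X$.
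\end{proof}

We can now characterize non-singular solutions.

\begin{theorem}\label{structure}
A form $F$ is a non-singular solution of equations \eqref{wdvv} if and only if it has a system of mirrors.
\end{theorem}

\begin{proof}
It remains to find mirrors for a non-singular solution. The gradient map $dF\colon V\to V^*$ is finite, and the connection $d+\Phi$ is the pull-back of the trivial connection on $V^*$. Let $D$ be a component of the divisor $\det G=0$, of multiplicity $a$. Near a generic point of $D$ the gradient map has the form $(s,\tau)\mapsto(s^{a+1},\tau)$ in suitable local coordinates. Let $u,w$ be coordinate vector fields in the variables $\tau$. The transformation rule for Christoffel symbols gives
$$
\p_s*\p_s=\frac as\,\p_s+O(1),\qquad \p_s*u=O(1),\qquad u*w=\frac{\beta(\tau)}{s^{a}}\,\p_s+O(1)
$$
for a holomorphic function $\beta$ depending on $u,w$. Therefore $(\p_s*u)*w=O(s^{-a})$, while $\p_s*(u*w)=a\beta s^{-a-1}\p_s+O(s^{-a})$. Associativity implies that $\beta=0$.

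Thus $\Phi$ has a logarithmic pole along $D$ with residue $a\,\p_s\otimes ds$. As $\Phi$ is closed, this residue is a constant matrix $a\,v\otimes\alpha$ with $\alpha(v)=1$. Its kernel is the tangent space of the cone $D$, so $D=\ker\alpha$. We have $Gv=0$ on $D$, so $\p_vF=0$ on $D$ by homogeneity. Hence the image of $D$ lies in the hyperplane of $V^*$ defined by $v$. The normal form of the gradient map now shows that $\p_vF$ vanishes on $D$ to order $a+1$. The multiplicities $a$ add up to $\deg\det G=n\kappa$.
\end{proof}

\section{Restricted solutions}\label{sec.restr}

In this section $F$ is a non-singular solution and $H$ is its mirror of weight $a$. We use the notation \eqref{exp}. For a hyperplane $X$ of $H$ let $\ell_X(y)$ be its equation.

\begin{proposition}\label{restr}
The restriction $\varphi=F|_H$ is a non-singular solution. Its mirrors are the flats $X=H\cap K$, $K\neq H$. The weight of $X$ is $a_K$ if $X$ is double, and $\kappa_X$ if $X$ is multiple. In the latter case $\kappa_X>a$, and
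\begin{equation}\label{psi}
\psi=\mathrm{const}\prod_{X\subset H\ \mathrm{multiple}}\ell_X^{\kappa_X-a}.
\end{equation}
\end{proposition}

\begin{proof}
The form $\varphi$ is non-singular since $\p_zF=0$ on $H$, and $\Phi^\varphi$ is closed by \eqref{res}. The residue of \eqref{res} along $X$ is $\rho_X-\rho_H$. Its trace on $H$ is the order of vanishing of $\det G^\varphi$ along $X$, and its eigenvalue on $v_H$ is that of $\psi$. Both are given by Lemma \ref{flats}. In particular, $\kappa_X\ge a$ for a multiple flat. If $\kappa_X=a$ then the binary form $g_X$ is a sum of two powers of linear forms, so it has only two mirrors, which is a contradiction.
\end{proof}

The coefficients of the expansion \eqref{exp} satisfy linear equations governed by the restricted multiplication. For $c>0$ consider the system
\begin{equation}\label{tw}
\p_u\p_w\theta+c\,d\theta\big(\Phi^\varphi(u)w\big)=0,\qquad u,w\in H .
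\end{equation}
These are the equations for twisted periods in the terminology of \cite{Dubrovin}.

\begin{lemma}\label{periods}
The function $\chi=\psi^{-1/a}$ satisfies \eqref{tw} with $c=1/a$. Suppose that $a=1$ and that $F$ is not a polynomial in $y$ and $z^3$. Let $j$ be the smallest integer not divisible by $3$ such that $\psi_j\ne0$. Then $\theta=\psi_j/\psi^{j-1}$ satisfies \eqref{tw} with $c=j-2$.
\end{lemma}

\begin{proof}
For $t\ne0$ the form $F(y,tz)=\varphi+\varepsilon U$ is a solution, where $\varepsilon=t^{a+2}$ and $U=z^{a+2}\psi+\sum t^{i-a-2}z^i\psi_i$. Put $P=\p_zU$. Let the subscripts $i,k,l$ below denote derivatives in $y$, and let $\Phi^l_{ik}$ be the components of $\Phi^\varphi$, with summation over $l$. Up to terms of higher order in $\varepsilon$, the blocks of the inverse Hessian matrix are $(G^\varphi)^{-1}$, $-(G^\varphi)^{-1}P_y/P_z$ and $1/(\varepsilon P_z)$. Hence the equation $G(\p_z*\p_z,\p_i*\p_k)=G(\p_z*\p_i,\p_z*\p_k)$ takes the form
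\begin{equation}\label{lead}
P_{ik}P_{zz}-P_{zi}P_{zk}+\Phi^l_{ik}(P_{zl}P_z-P_lP_{zz})=\varepsilon R,
\end{equation}
where $R$ is rational in $\varepsilon$ and the derivatives of $U$, and is regular at $\varepsilon=0$ when $P_z\ne0$.

Let us expand \eqref{lead} in $t$. The constant term gives
$$
a\psi\psi_{ik}-(a+1)\psi_i\psi_k+\Phi^l_{ik}\psi\psi_l=0,
$$
which is the first claim. In the second case $t^{j-3}$ is the lowest power of $t$ in $U$ whose exponent is not divisible by $3$, so it does not occur in $\varepsilon R$. Therefore the left-hand side of \eqref{lead} for $P=z^2\psi+\sigma z^{j-1}\psi^{j-1}\theta$ has no term linear in $\sigma$. The coefficient of $\sigma$ equals
$$
z^{j-1}\psi^j\Big(2\big(\theta_{ik}+(j-2)\Phi^l_{ik}\theta_l\big)-j(j-1)\,\theta\psi\,\big(\chi_{ik}+\Phi^l_{ik}\chi_l\big)\Big),
$$
so the second claim follows from the first.
\end{proof}

We call a form \emph{indecomposable} if it is not a direct sum of two forms.

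\begin{lemma}\label{indec}
The form $F$ is indecomposable if and only if $\A$ is irreducible. In this case $\varphi$ is indecomposable as well, and $F$ is determined by its system of mirrors up to a factor.
\end{lemma}

\begin{proof}
The mirrors of a direct sum form a reducible set. Conversely, let $V=V_1\oplus V_2$ and let each mirror contain $V_1$ or $V_2$. If $E_1$ is the component of $E$ in $V_1$, then $\Phi(E_1)/\kappa$ is the projection onto $V_1$. It is self-adjoint for $G$. So $G(V_1,V_2)=0$, and $F$ is a direct sum.

Suppose that $\varphi=\varphi'(y')+\varphi''(y'')$. By \eqref{psi} the function $\chi$ is a product of a function of $y'$ and a function of $y''$. By \eqref{tw} its mixed derivatives vanish. So $\psi$ does not depend on one group of variables, say on $y''$. Then the mirrors of $\varphi''$ are double flats $H\cap K$, and the corresponding $\alpha_K$ depend on $y''$ only, since $v_H\in K$. All the other $\alpha_K$ depend on $y',z$ only. Thus $\A$ is reducible.

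Finally, let $\widetilde F$ have the same form $\Phi$ as $F$. Then its Hessian matrix is $BG$ for a constant matrix $B$. Since $\Phi$ is self-adjoint for both $G$ and $BG$, the matrix $B$ commutes with all $\rho_K^T$. So all $\alpha_K$ are eigenvectors of $B$, and $B$ is a scalar if $\A$ is irreducible.
\end{proof}

\section{A new solution in three variables}\label{sec.example}

Let $\omega=e^{2\pi i/3}$. The reflection groups $G_{25}\subset GL_3(\C)$ and $G_{32}\subset GL_4(\C)$ are the only finite irreducible groups in dimension at least three which are generated by reflections of order three \cite{ST}. They act transitively on their $12$ and $40$ reflecting hyperplanes respectively. For $G_{25}$ these are given by
\begin{equation}\label{twelve}
x_1x_2x_3\prod_{j,k=0}^2(x_1+\omega^jx_2+\omega^kx_3)=0 .
\end{equation}
By \cite{Maschke} (see also \cite{AD}), the basic invariants of $G_{25}$ are $M_6$ and
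$$
C_9=(x_1^3-x_2^3)(x_2^3-x_3^3)(x_3^3-x_1^3),\qquad C_{12}=S\,(S^3+216\,x_1^3x_2^3x_3^3),
$$
where $S=x_1^3+x_2^3+x_3^3$. The form \eqref{T12} equals $(M_6^2+5C_{12})/6$. The invariant of $G_{32}$ of degree $12$ is unique up to a factor, and in Maschke's coordinates it is
$$
W_{12}=x_0^{12}+22\,x_0^6M_6+220\,x_0^3C_9+T_{12}.
$$

\begin{theorem}\label{example}
The forms $M_6$, $T_{12}$, $W_{12}$ are non-singular indecomposable solutions of equations \eqref{wdvv}. The form $T_{12}$ is not a limit of direct sums. In particular, Totaro's question has a negative answer.
\end{theorem}

\begin{proof}
The three Hessians are non-zero, by formula \eqref{G1} applied to the coordinate hyperplanes. If a form is invariant under a reflection of order three, then its derivative along the root vanishes on the reflecting hyperplane to order at least two. Since $12=3\cdot4$ and $40=4\cdot10$, the reflecting hyperplanes with weights $1$ form systems of mirrors for $M_6$ and $W_{12}$. This recovers Dubrovin's solutions. The form $T_{12}$ is the restriction of $W_{12}$ to the mirror $x_0=0$, so Proposition \ref{restr} and Lemma \ref{indec} apply.

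We can also find the mirrors of $T_{12}$ directly. We have
\begin{equation}\label{nine}
T_{12}(u+s,u-s,z)=24u^{12}+440u^9z^3+264u^6z^6+z^{12}+1320\,s^4u^2(u^3-z^3)^2+O(s^6).
\end{equation}
By symmetry, the nine planes $C_9=0$ with weights $2$ and the twelve planes \eqref{twelve} with weights $1$ satisfy the divisibility conditions. The total weight is $30=3\kappa$, so this is a system of mirrors. Thus the Hessian of $T_{12}$ has no factor of multiplicity greater than two. On the other hand, the Hessian of a ternary direct sum of degree $12$ is divisible by the tenth power of a linear form, and this is a closed condition.
\end{proof}

\begin{remark}
The example also works in the real setting of \cite{Totaro}, where one needs an open set on which the form is positive and its Hessian has signature $(1,2)$. Indeed, at the point $(1,1,-1)$ we have $T_{12}=-151$ and $\p_3^2T_{12}>0$, and the coefficient of $s^4$ in \eqref{nine} is positive. So $-T_{12}$ has the required properties at all nearby points with $x_1\ne x_2$.
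\end{remark}

\section{Two inequalities for binary forms}\label{sec.binary}

Let $\varphi$ be a non-singular binary form of degree $k\ge3$. It is a solution, so it has a system of mirrors of total weight $2(k-2)$.

\begin{lemma}\label{cat}
If $\varphi$ has $m\ge3$ mirrors then $k-2\le2m-6$.
\end{lemma}

\begin{proof}
Note that $k\ge4$. Let $\varphi_{(i)}=\p_y^{4-i}\p_z^i\varphi$. The catalecticant $J=\det(\varphi_{(i+j)})_{i,j=0}^2$ is a covariant of $\varphi$, and it has degree $3k-12$ in $y,z$. At a mirror of weight $a$ we write $\varphi=\beta y^k+\gamma y^rz^b+\dots$, where $b=a+2$, $r=k-b$ and $\beta\gamma\ne0$. Here $r>0$, as $m\ge3$. For $y=1$ we get $J=\varphi_{(0)}(\varphi_{(2)}\varphi_{(4)}-\varphi_{(3)}^2)+O(z^{3a})$, where $\varphi_{(0)}\ne0$ at $z=0$ and
$$
\varphi_{(2)}\varphi_{(4)}-\varphi_{(3)}^2=-\gamma^2\,r\,a\,b^2(b-1)^2(k-3)\,z^{2a-2}+O(z^{2a-1}).
$$
So $J\not\equiv0$, and $3k-12\ge\sum(2a-2)=4(k-2)-2m$.
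\end{proof}

\begin{lemma}\label{hess}
Let $\theta$ be a product of non-zero powers of $\nu\ge2$ non-proportional linear forms which satisfies \eqref{tw} for some $c>0$. Then the order of $\theta$ at a mirror of weight $a$ is $0$ or $1-ca$. The total weight of the mirrors at which the order is $0$ does not exceed $2\nu-4$.
\end{lemma}

\begin{proof}
Contracting \eqref{tw} with the Euler field, we see that $\theta$ has degree $e=1-c(k-2)\ne1$. In the coordinates of the previous proof, for $y=1$, we have $\p_z*\p_z=(a/z+O(1))\p_z+O(z^a)\p_y$. Hence
$$
\theta_{zz}+\big(ca/z+O(1)\big)\theta_z+O(z^a)\,\theta=0 .
$$
The exponents of this equation are $0$ and $1-ca$. If the order is $0$ then $\theta_z=O(z^{a+1})$. In this case the Hessian determinant of $\theta$, which equals $(e-1)(e\theta\theta_{zz}-(e-1)\theta_z^2)$, vanishes to order at least $a$. This determinant is non-zero since $\nu\ge2$. Its ratio to $\theta^2$ is a rational function of degree $-4$ with at most $\nu$ poles, each of order at most two. So the ratio has at most $2\nu-4$ zeros.
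\end{proof}

\section{The arrangement of lines of a ternary solution}\label{sec.lines}

Let $F$ be a non-singular indecomposable solution with $n=3$. We regard $\A$ as an arrangement of $N$ lines in $\mathbb P(V)$. Let $t_m$ be the number of points lying on exactly $m$ lines. The letter $p$ will always denote a multiple point, and $m_p\ge3$ is the number of lines through it. Let $\mu_H$ and $\delta_H$ be the numbers of multiple and double points on $H$, and let $A_H$ be the total weight of the lines which meet $H$ at double points.

\begin{lemma}\label{num}
For any line $H$ we have $\mu_H\ge2$, and
\begin{gather}
\kappa-a_H=\sum_{p\in H}(\kappa_p-a_H),\qquad \kappa=(\mu_H-1)a_H+A_H,\label{lin}\\
\kappa\le2(\mu_H+\delta_H)-6,\qquad A_H\le2\mu_H-4 .\label{ineq}
\end{gather}
For any $p\in H$ we have $a_H<\kappa_p<\kappa$ and $\kappa_p\le2m_p-6$. In particular, $m_p\ge4$ and $\kappa_p\ge2$, and $m_p=4$ if and only if $\kappa_p=2$.
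\end{lemma}

\begin{proof}
The first relation \eqref{lin} compares the degrees in \eqref{psi}. The second one follows from it, because the weights of $\varphi=F|_H$ add up to $\sum_{p\in H}\kappa_p+A_H=2\kappa$. If $\mu_H=0$ then $a_H=\kappa$, and if $\mu_H=1$ then $\kappa_p=\kappa$. In these cases $F$ is a direct sum, by \eqref{exp} and Lemma \ref{local} respectively. So $\mu_H\ge2$ and $\kappa_p<\kappa$.

A binary form with at most two mirrors is a sum of two powers, so $\varphi$ has at least three mirrors. It remains to apply Lemma \ref{cat} to $\varphi$ and $g_p$, to apply Lemma \ref{hess} to $\chi$, and to note that $2\kappa_p\ge m_p$.
\end{proof}

The next relation says that $\A$ is combinatorially simplicial in the sense of \cite{CG}.

\begin{proposition}\label{melchior}
We have $t_2=3+\sum_p(m_p-3)$.
\end{proposition}

\begin{proof}
Let $Y$ be the blow-up of $\mathbb P(V)$ at the multiple points, and let $h$ be the pull-back of the class of a line. Let $D$ be the union of the exceptional curves $D_p$ and the strict transforms $D_H$ of the lines. Put $L=K_Y+D$, and let $c_2$ be the second Chern number of $T_Y(-\log D)$, that is, the Euler number of $Y\setminus D$. Using $N(N-1)=\sum m(m-1)t_m$ we get
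$$
L^2=9-5N+\sum_{m\ge2}(3m-4)t_m,\qquad c_2=3-2N+\sum_{m\ge2}(m-1)t_m .
$$
So we have to prove that $2L^2=5c_2$.

Let $\mathcal R$ be the sheaf on $Y$ of invariant vector fields on the tautological $\C^*$-bundle which are tangent to the preimage of $D$. It is an extension of $T_Y(-\log D)$ by $\OO_Y\cdot E$. By \eqref{Phi} the form $\Phi$ defines a holomorphic map $\mathcal R\to\End V\otimes\OO_Y$. We claim that the image of each fibre is a three-dimensional commutative Frobenius algebra over which $V$ is a free module of rank one.

Outside $D$ this follows from \eqref{basic}, since $E/\kappa$ is the identity. At a point of $D_H$ lying on no other component of $D$, the image is spanned by $\rho_H$ and the operators \eqref{res}. So it is the product of $\C$ and the algebra of the binary form $F|_H$. Similarly, at a point lying only on $D_p$ it is the product of $\C$ and the algebra of $g_p$. At a double point of $D$ it is spanned by $\mathrm{Id},\rho_H,\rho_K$ or by $\mathrm{Id},\rho_H,\rho_p$, and by Lemma \ref{flats} it is the algebra of diagonal matrices in a suitable basis. The claim follows.

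Thus $\mathcal R$ is a sheaf of algebras, and $\pi\colon Z=\mathrm{Spec}\,\mathcal R\to Y$ is a flat Gorenstein triple cover. There are line bundles $M,M'$ on $Z$ with $\pi_*M=V\otimes\OO_Y$ and $\pi_*M'=V^*\otimes\OO_Y$. By duality $M+M'$ is the relative canonical class. Its square is given by the standard formula for triple covers \cite{Miranda,CE}:
\begin{equation}\label{c1}
(M+M')^2=2L^2-3c_2 .
\end{equation}
We have $\chi(M)=3$, $\chi(\OO_Z)=3+\frac12L\cdot(L+K_Y)-c_2$ and $M\cdot\pi^*K_Y=L\cdot K_Y$. The Riemann--Roch formula $\chi(M)=\chi(\OO_Z)+\frac12M\cdot(M-K_Z)$ therefore gives
\begin{equation}\label{c2}
M\cdot M'=L^2-2c_2 .
\end{equation}

The Hessian matrix $G$ is $\mathcal R$-linear. So it is a section of $M'-M+\kappa\pi^*h$, and it has no zeros over $Y\setminus D$. Let $Z_H\subset\pi^{-1}(D_H)$ and $Z_p\subset\pi^{-1}(D_p)$ be the parts on which the idempotents $\rho_H/a_H$ and $\rho_p/\kappa_p$ equal $1$. The divisor of $G$ is $\sum a_HZ_H+\sum\kappa_pZ_p$. Over $D_H$ this follows from \eqref{G1}. Over $D_p$ it holds because $G(V_p,\cdot)$ vanishes to order $\kappa_p$, by the proof of Lemma \ref{local}, while $\det G$ vanishes to order $2\kappa_p$.

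The restrictions of $M$ and $M'$ to $Z_H$, to $Z_p$ and to the preimage of a generic line have trivial direct images. Hence $M$ and $M'$ have equal degrees on these curves, and $(M'-M)^2=0$. By \eqref{c1}, \eqref{c2} we get $2L^2-3c_2=4(L^2-2c_2)$, as required.
\end{proof}

The argument in the next proof is modelled on \cite{BP}, and inequality \eqref{langer} is Langer's inequality \cite{Langer}. We include the details for completeness.

\begin{proposition}\label{herm}
There is a Hermitian inner product on $V$ such that the orthogonal projections $P_H$ onto the normals of the mirrors have the following properties: $P_HP_K=0$ if $H\cap K$ is double, and $\sum_{H\ni p}a_HP_H$ acts on $V/p$ as $\kappa_p$. Furthermore,
\begin{equation}\label{langer}
\sum_H(\mu_H+\delta_H)\ge N^2/3+N .
\end{equation}
\end{proposition}

\begin{proof}
For $w\in\mathbb R^\A$ let $|w|=\sum w_H$ and $w_p=\sum_{H\ni p}w_H$. Define
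$$
Q(w)=\frac{|w|^2}3+\sum_H(\mu_H-1)w_H^2-\frac12\sum_pw_p^2 .
$$
By expanding $\tr(\sum\rho_H)^2=3\kappa^2$ and using Lemma \ref{flats} we get $Q(a)=0$, where $a=(a_H)$.

Let $w$ be close to $a$. By Lemma \ref{num} each line has weight less than $|w|/3$, and the lines through any point have total weight less than $2|w|/3$. So the function $\sum w_H\log\|\alpha_H\|$ on the space of Hermitian products of determinant one is proper and bounded below (cf. \cite{KN}). At its minimum $\sum w_HP_H=\frac13|w|\,\mathrm{Id}$. Taking the trace of the square we obtain
$$
Q(w)=\sum_p\Big(\tr\big(\textstyle\sum_{H\ni p}w_HP_H\big)^2-\tfrac12w_p^2\Big)+2\displaystyle\sum_{H\cap K\ \mathrm{double}}w_Hw_K\tr P_HP_K .
$$
All the terms are non-negative, since $\sum_{H\ni p}w_HP_H$ has rank two and trace $w_p$. For $w=a$ they all vanish, which gives the first statement.

The quadratic form $Q$ is non-negative near its zero $a$, hence everywhere. Inequality \eqref{langer} is $Q(1,\dots,1)\ge0$ combined with $N(N-1)=\sum m(m-1)t_m$.
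\end{proof}

Together the two propositions bound the size of the arrangement.

\begin{lemma}\label{bounds}
We have $N\le31$ and $\kappa\le16$, and all weights are equal to $1$ or $2$. If $a_H=2$ then $\delta_H\ge4$, $\mu_H\ge4$, and $H$ meets a line of weight $1$. If $a_H=1$ then
\begin{equation}\label{one}
A_H=2+\sum_{p\in H}(\kappa_p-2),\qquad 3\mu_H\ge\kappa+5 .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the number of multiple points and let $e=\sum_p(m_p-4)$. The lines which meet $H$ at double points pass through the Hermitian normal of $H$, and different lines have different normals. Hence $2t_2=\sum\delta_H\le4N+e$. By Proposition \ref{melchior} we have $t_2=3+T+e$, so $2T+e\le4N-6$. Therefore
$$
\sum_H(\mu_H+\delta_H)=2t_2+4T+e=6+3(2T+e)\le12N-12 .
$$
Comparison with \eqref{langer} gives $N\le31$. Also $\mu_H+\delta_H\le11$ for some $H$, so $\kappa\le16$ by \eqref{ineq}.

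By \eqref{lin} and \eqref{ineq} we have
$$
(\mu_H-1)a_H+A_H\le2\mu_H+2\delta_H-6,\qquad \delta_H\le A_H\le2\mu_H-4 .
$$
If $a_H\ge3$ then $A_H\ge\mu_H+3$. This implies $\mu_H\ge7$ and $\kappa\ge28$, which is impossible. If $a_H=2$ then $A_H\le2\delta_H-4$, and the stated properties follow. Relations \eqref{one} are immediate from \eqref{lin} and \eqref{ineq}.
\end{proof}

For a mirror $H$ of weight $1$, in any dimension, let $s_H$ be the reflection which fixes $H$ and multiplies $v_H$ by $\omega$.

\begin{lemma}\label{tetra}
If $m_p=4$ and $p\in H$, then $s_H$ preserves the quartic $g_p$ and cyclically permutes the other three lines through $p$.
\end{lemma}

\begin{proof}
Let $v'_H$ be the Hermitian normal of $H$ with $\alpha_H(v'_H)=1$. We first show that $v_H=v'_H$ for all lines. If $\delta_H\ge2$ then both vectors lie on the same two lines, so they coincide.

Suppose that $\delta_H\le1$. By Lemma \ref{bounds} we have $a_H=1$, the line $H$ meets a line $K$ of weight $2$ at a double point, and all its other points are quadruple. So $K$ is the only line of weight $2$, and every line with at most one double point passes through $v_K$. As $\mu_H\ge3$ by \eqref{ineq}, there are two multiple points on $H$ different from $v_K$. Let $p'$ be either of them. All the other lines $H'$ through $p'$ satisfy $\rho_{H'}=P_{H'}$. Hence $\rho_H=P_H$ on $V/p'$, that is, $v_H-v'_H\in p'$. This holds for two points $p'$, so $v_H=v'_H$.

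Now let $m_p=4$. Take coordinates on $V_p$ adapted to $H$ and scaled so that $g_p=y^4+4yz^3+\gamma z^4$. The Hermitian form is then proportional to $|y|^2+\lambda|z|^2$ with $\lambda>0$. The other three mirrors of $g_p$ are spanned by the vectors $(t,1)$ with $2t^3+\gamma t^2=1$, and their vertices are proportional to $(1,-t^2)$. Orthogonality gives $\bar t=\lambda t^2$. So all three roots satisfy $t^3=\lambda^{-3}$, and $\gamma=0$.
\end{proof}

\section{Classification of non-singular solutions}\label{sec.class}

We keep the assumptions of Section \ref{sec.lines} until the end of the proof of Theorem \ref{three}. Let $N_1$ and $N_2$ be the numbers of lines of weights $1$ and $2$, so that $N_1+2N_2=3\kappa$ and $N_1>0$. Since $\kappa_p$ is an integer, the number of lines of weight $1$ through $p$ is even. We denote it by $2r_p$.

Let $q_H$ be the number of quadruple points on $H$. We call a line $H$ of weight $1$ \emph{symmetric} if $s_H$ preserves $F$, and \emph{non-symmetric} otherwise. We call it \emph{poor} if $q_H\le1$, or if $q_H=2$ and $\kappa\ge15$.

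\begin{lemma}\label{nonsym}
A non-symmetric line is poor.
\end{lemma}

\begin{proof}
Let $\theta=\psi_j/\psi^{j-1}$ and $c=j-2\ge2$ be as in Lemma \ref{periods}. The rational function $\theta$ has degree $1-c\kappa<0$. By \eqref{psi} the set $B$ of its poles consists of multiple points. By the proof of Lemma \ref{hess} its order at $p\in B$ is $1-c\kappa_p$, and its order at the other mirrors of $\varphi$ is $0$.

For $p\in B$ it follows that $\psi_j$ vanishes at $p$ to order exactly $\kappa_p+2-j$. So $c\le\kappa_p$, and $g_p$ contains a monomial of degree $j$ in $z$. Hence $s_H$ does not preserve $g_p$, and $\kappa_p\ge3$ by Lemma \ref{tetra}.

Put $b=|B|$, $\kappa_B=\sum_{p\in B}\kappa_p$, $t=\min_{p\in B}\kappa_p$ and $q=q_H$. The function $\theta$ has $c(\kappa_B-\kappa)+1-b$ zeros counted with multiplicities. It is not a power of a linear form, since $\kappa_p<\kappa$. So Lemma \ref{hess} gives $2\kappa-\kappa_B\le2c(\kappa_B-\kappa)-2$, that is,
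$$
\kappa+2\le(2c+1)(\kappa_B-\kappa).
$$
By \eqref{lin} we have $\kappa_B-\kappa\le b-1-q$ and $\kappa\ge1+q+b(t-1)$. As $c\le t$, we obtain
$$
(t+2)\,b\ge(2t+2)(q+1)+2,\qquad t\ge3 .
$$
If $q\ge3$ then $b\ge7$ and $\kappa\ge18$, contrary to Lemma \ref{bounds}. If $q=2$ then $b\ge6$ and $\kappa\ge15$.
\end{proof}

\begin{lemma}\label{poor}
If there is a poor line then $\kappa\le13$ and $N_1\ge16$.
\end{lemma}

\begin{proof}
Let $H$ be poor, put $\mu=\mu_H$, $q=q_H$, and let $q'$ be the number of points $p\in H$ with $\kappa_p\le3$. By \eqref{lin} we have $\kappa-1\ge3\mu-q-q'$. If $\kappa_p\le3$ then $r_p=m_p-\kappa_p\ge2$ by Lemma \ref{num}, and $r_p\ge1$ for all $p\in H$. Therefore
$$
N_1\ge1+\mu+2q',\qquad \mu\geq q'\ge3\mu-\kappa+1-q .
$$
Suppose that $\kappa\ge14$. Then $\mu\ge7$ by \eqref{one}, and $2N=N_1+3\kappa\ge52+\kappa-2q\ge63$. This contradicts $N\le31$. So $\kappa\le13$ and $q\le1$. Then $q'\ge5$ by \eqref{one}, and $N_1\ge16$.
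\end{proof}

We are ready to treat the case of three variables.

\begin{theorem}\label{three}
A non-singular indecomposable ternary solution of equations \eqref{wdvv} is linearly equivalent to $M_6$ or to $T_{12}$.
\end{theorem}

\begin{proof}
Let $W$ be the group generated by the reflections $s_H$ in the symmetric lines. It is finite, since it preserves a non-singular form of degree at least three.

Suppose that $W$ is reducible. If two symmetric lines pass through a quadruple point $p$, then by Lemma \ref{tetra} all four lines through $p$ are symmetric, and $p$ is the only point of $\mathbb P(V)$ fixed by their reflections. So the number $\epsilon$ of such points is $0$ or $1$. Every other quadruple point lies on at least three non-symmetric lines.

There is a poor line. Indeed, this follows from Lemma \ref{nonsym} if there is a non-symmetric line, and otherwise $t_4\le1$. By Lemma \ref{poor} we have $\kappa\le13$ and $N_1\ge16$, hence $N_2\le11$. Now $q_H\le1$ for all non-symmetric lines. Thus $3(t_4-\epsilon)\le N_1-4\epsilon$, and $t_4\le N_1/3$.

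Let us sum the first relation \eqref{one} over the lines of weight $1$. Each double point contributes at most $2$ to the left-hand side, so $t_2\ge N_1+\sum_pr_p(\kappa_p-2)$. Using Proposition \ref{melchior} and $m_p=\kappa_p+r_p$ we get
$$
N_1-3\le\sum_p(1-r_p)(\kappa_p-3)\le t_4+u,\qquad\text{where}\quad u=\sum_{p\colon r_p=0}(m_p-3).
$$
Hence $u\ge\frac23N_1-3>7$. On the other hand, a point with $r_p=0$ lies on $m_p=\kappa_p$ lines of weight $2$. Here $m_p\ge6$ by Lemma \ref{num}. Also $m_p\le\kappa-3\le10$ by \eqref{lin}, because $\mu_H\ge4$ for these lines. As $N_2\le11$, either there is at most one such point, or there are exactly two and both have $m_p=6$. So $u\le7$, which is a contradiction.

Thus $W$ is irreducible, and $W=G_{25}$ in suitable coordinates. Then $\A$ contains the twelve lines \eqref{twelve} with weights $1$. The image of $W$ in $PGL_3(\C)$ is the Hessian group $(\mathbb Z/3)^2\rtimes SL_2(\mathbb F_3)$ of order $216$. The lines preserved by a non-trivial element of $(\mathbb Z/3)^2$ are the lines \eqref{twelve}, and the axes of the involutions are the nine lines $C_9=0$, which form one orbit (see \cite{AD}).

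Any line of $\A$ outside \eqref{twelve} has an orbit of size at most $19$. Its stabilizer has order at least $12$ and embeds into $SL_2(\mathbb F_3)$, which has no subgroup of order $12$. So the stabilizer is isomorphic to $SL_2(\mathbb F_3)$, and its only invariant line is the axis of its central involution. Hence $\A$ consists of the twelve lines, possibly together with the nine lines. In the latter case the nine lines have weight $2$, since $\kappa_p$ is an integer for $p=(1:0:0)$.

In both arrangements every line has at least two double points, so the vertices are determined by Lemma \ref{flats}. Therefore $F$ has the same system of mirrors as $M_6$ or $T_{12}$, and we conclude by Lemma \ref{indec}.
\end{proof}

The general case follows by taking restrictions and subsystems.

\begin{theorem}\label{main}
A non-singular form of degree $d\ge3$ satisfies equations \eqref{wdvv} if and only if it is a direct sum of forms each of which either depends on at most two variables or is linearly equivalent to $M_6$, $T_{12}$ or $W_{12}$.
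\end{theorem}

\begin{proof}
By Theorems \ref{example} and \ref{three} it remains to consider an indecomposable solution $F$ with $n\ge4$. Every mirror of $F$ contains a multiple flat, by \eqref{exp} and \eqref{psi}.

Let $n=4$ and let $X$ be a multiple flat. By Proposition \ref{restr} and Lemma \ref{indec} the number $\kappa_X$ is a weight of an indecomposable ternary solution, so $\kappa_X\le2$. There is a mirror $K\not\supset X$ which meets one of the mirrors through $X$ in a multiple flat. Indeed, otherwise all such $K$ would contain $V_X$, and $\A$ would be reducible. The flat $p=X\cap K$ is irreducible, so $g_p$ is equivalent to $M_6$ or $T_{12}$. The second case is excluded, since $T_{12}$ has a multiple point $X'$ with $\kappa_{X'}=4$.

Thus every mirror $H\supset X$ has weight $1$, and $s_H$ preserves $g_p$. So $s_H$ permutes the mirrors through $X$ together with their vertices. It also fixes $K$ and $v_K$ whenever $H\cap K$ is double. Therefore all mirrors have weight $1$, and all reflections $s_H$ preserve the system of mirrors. By Lemma \ref{indec} they preserve $F$ up to a factor, and this factor is $1$ because $F|_H\ne0$. These reflections generate a finite irreducible group, which must be $G_{32}$. Hence there are $40$ mirrors, $d=12$, and $F$ is proportional to $W_{12}$.

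If there were an indecomposable solution with $n\ge5$, then by successive restrictions we would obtain one with $n=5$. Its restriction to a mirror would be equivalent to $W_{12}$, all of whose weights equal $1$. But by Proposition \ref{restr} this restriction has a mirror of weight $\kappa_X\ge2$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M. Alkadhem, M. Feigin, \emph{Commutativity equations and their trigonometric solutions}, arXiv:2210.03111.

\bibitem{AF2} M. Alkadhem, M. Feigin, \emph{Oriented V-systems}, arXiv:2611.08326.

\bibitem{AD} M. Artebani, I. Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. 55 (2009), 235--273.

\bibitem{BP} M. de Borbon, D. Panov, \emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, preprint (2025).

\bibitem{BPV} M. de Borbon, D. Panov, A.P. Veselov, \emph{Euclidean $\vee$-systems and real PK arrangements}, arXiv:2607.04859.

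\bibitem{CE} G. Casnati, T. Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. 5 (1996), 439--460.

\bibitem{CHL} W. Couwenberg, G. Heckman, E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES 101 (2005), 69--161.

\bibitem{CG} M. Cuntz, D. Geis, \emph{Combinatorial simpliciality of arrangements of hyperplanes}, Beitr. Algebra Geom. 56 (2015), 439--458.

\bibitem{Dubrovin} B. Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2, 212 (2004), 75--132.

\bibitem{FV} M.V. Feigin, A.P. Veselov, \emph{Logarithmic Frobenius structures and Coxeter discriminants}, Adv. Math. 212 (2007), 143--162.

\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Langer} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

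\bibitem{MMM} A. Marshakov, A. Mironov, A. Morozov, \emph{WDVV-like equations in $N=2$ SUSY Yang--Mills theory}, Phys. Lett. B 389 (1996), 43--52.

\bibitem{Maschke} H. Maschke, \emph{Aufstellung des vollen Formensystems einer quatern\"aren Gruppe von 51840 linearen Substitutionen}, Math. Ann. 33 (1889), 317--344.

\bibitem{Miranda} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985), 1123--1158.

\bibitem{Panov} D. Panov, \emph{Polyhedral K\"ahler manifolds}, Geom. Topol. 13 (2009), 2205--2252.

\bibitem{ST} G.C. Shephard, J.A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.

\bibitem{Totaro} B. Totaro, \emph{The curvature of a Hessian metric}, Internat. J. Math. 15 (2004), 369--391.

\bibitem{Veselov} A.P. Veselov, \emph{Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A 261 (1999), 297--302.

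\bibitem{Wilson} P.M.H. Wilson, \emph{Sectional curvatures of K\"ahler moduli}, Math. Ann. 330 (2004), 631--664.

\end{thebibliography}

\end{document}
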